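\documentclass[a4paper, 11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\prob}{\mathbb P}
\DeclareMathOperator{\mean}{\mathbb E}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\ac}{\alpha_{\mathrm c}}
\newcommand{\dt}{\,\mathrm dt}

\title{On the Degrees of Freedom of Random $k$-SAT:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a random $k$-CNF formula with $n$ variables and $m$ clauses in which some of the variables have been fixed in advance. Basse-O'Connor, Overgaard, and Skj{\o}tt showed that satisfiability is lost when the number of fixed variables is of order $n/m^{1/k}$, and found the limiting probability on that scale, for $k=2$ at clause densities below~$1$ and for $k=3$ at clause densities below~$3.145$. We give a short proof of their theorem. We introduce the fixed variables in continuous time, and three elementary facts about frozen variables then yield a linear differential equation for the probability of satisfiability. The only input from the theory of random formulas is that the formula is satisfiable with high probability when nothing is fixed. The proof therefore works for every $k\geq2$ and every density below the satisfiability threshold.
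\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
The Boolean $k$-satisfiability ($k$-SAT) problem asks whether a given list of clauses of length~$k$ can be satisfied simultaneously, and its random version is a standard model of a typical instance. The variables take values in $\{-1,1\}$, with $1$ standing for true. A \emph{literal} is a variable or its negative, and a \emph{$k$-clause} is a disjunction of $k$ literals on distinct variables. A \emph{random $k$-CNF formula}~$\varphi$ with $m$ clauses and $n$ variables is the conjunction of $m$ independent uniform draws from the $2^k\binom nk$ possible $k$-clauses. We write $\varphi\in\SAT$ if $\varphi$ has a solution.

Let $\ac(k)$ be the supremum of those $r\geq0$ for which the formula with $\lfloor rn\rfloor$ clauses is satisfiable with high probability (w.h.p.), that is, with probability tending to~$1$ as $n\to\infty$. Chv\'atal and Reed~\cite{CR92} and Goerdt~\cite{goerdt96} proved the first, and Achlioptas~\cite{achlioptas00} the second, of the statements
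\begin{equation}
\label{input}
    \ac(2)=1,\qquad\ac(3)\geq3.145.
\end{equation}
The constant $3.145$ was later raised to $3.52$ in~\cite{HS03,KKL06}.

The satisfiability conjecture asserts that the formula is unsatisfiable w.h.p.\ at every density above~$\ac(k)$. It was proved for large~$k$ in~\cite{DSS22}, and in 2026 for all $k\geq3$ by Carenini~\cite{carenini26b}, with a second proof by OpenAI~\cite{openai26a} (see~\cite{gamarnik26} for an exposition). The preprint~\cite{AV26} determines the threshold and gives $\ac(3)=4.2667\ldots$. None of these later results is needed for our main theorem.

\subsection{Main result}
A set~$\mathcal L$ of literals is \emph{consistent} if its members involve distinct variables. We write $\varphi_{\mathcal L}$ for~$\varphi$ with these variables fixed so as to make every literal in~$\mathcal L$ true. Basse-O'Connor, Overgaard, and Skj{\o}tt~\cite{BOS25} asked how large a non-random~$\mathcal L$ can be before $\varphi_{\mathcal L}$ ceases to be satisfiable.

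\begin{definition}[Degrees of freedom, \cite{BOS25}]
    The random formula~$\varphi$ has $f_\ast=f_\ast(n)$ \emph{degrees of freedom} if, for consistent non-random~$\mathcal L$, the probability $\prob(\varphi_{\mathcal L}\in\SAT)$ tends to~$1$ whenever $\lvert\mathcal L\rvert/f_\ast\to0$, and to~$0$ whenever $\lvert\mathcal L\rvert/f_\ast\to\infty$.
\end{definition}

Our purpose is to give a short proof of the following theorem, in which $e^{-\infty}$ means~$0$.

\begin{theorem}
\label{mainthm}
    Fix $k\geq2$, and suppose that $m=m(n)$ and $f=f(n)$ satisfy
    \begin{equation*}
        m\to\infty,\qquad\frac mn\to\alpha\in[0,\ac(k)),\qquad\frac{fm^{1/k}}{n}\to\gamma\in[0,\infty].
    \end{equation*}
    If $\varphi$ is a random $k$-CNF formula with $m$ clauses and $n$ variables, and $\mathcal L$ is a consistent non-random set of $f$ literals, then
    \begin{equation*}
        \lim_{n\to\infty}\prob(\varphi_{\mathcal L}\in\SAT)=
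        \begin{cases}
            e^{-(\gamma/2)^2/(1-\alpha)},&\text{if $k=2$},\\
            e^{-(\gamma/2)^k},&\text{if $k\geq3$}.
        \end{cases}
    \end{equation*}
    In particular, $\varphi$ has $n/m^{1/k}$ degrees of freedom.
\end{theorem}

\begin{remark}
    The cases $k=2$, $0\leq\alpha<1$ and $k=3$, $0\leq\alpha<3.145$ make up Theorem~1 of~\cite{BOS25}, and by~\eqref{input} both are contained in Theorem~\ref{mainthm}. The statements~\eqref{input} are the only results on random formulas that we import. They concern formulas with no fixed variables, and the proof in~\cite{BOS25} relies on them as well.
\end{remark}

\subsection{Earlier work}
The only earlier proof known to us is the one in~\cite{BOS25}, which analyzes unit propagation. For $k=2$ it follows order $\log n$ rounds, with concentration estimates in each round and separate arguments for the upper bound, the lower bound, and the case $\alpha=0$. It also requires the limit law for random $1$-SAT and a first moment bound on chains of implications. For $k=3$ it follows three rounds, and then needs a mixed formula with $3.145n$ ternary and $10^{-6}n$ binary clauses to be satisfiable w.h.p. That fact is obtained from the proof in~\cite{achlioptas00} together with a sharp threshold theorem from~\cite{AKKK01}. Our proof uses none of these steps. The critical case $k=2$, $\alpha=1$, which we do not treat, is studied in~\cite{BS25} and~\cite[Corollary~5.20]{ravelomanana26}.

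Our tools have several precedents. The observation that frozen variables decide whether a new clause destroys satisfiability is used by Bayati, Gamarnik, and Tetali~\cite{BGT13}. Liu and Zhang~\cite[Section~7.3]{LZ} regard the probability of satisfiability as a function of the number of fixed variables and relate its increments to the frozen variables; Lemma~\ref{threefacts}\ref{fix} is a relation of this kind. Comparing the effects of different perturbations of a random system is familiar from percolation~\cite{AG91}. In the recent work on the satisfiability conjecture, short clauses are compared with long ones~\cite{carenini26a,openai26a}, the number of frozen variables is bounded by a telescoping average over the number of clauses~\cite[Proposition~3.2]{gamarnik26}, and the clauses at a variable are split by sign~\cite{openai26b} (see~\cite[Section~1.7]{AV26}). Here we average over the number of \emph{variables}, which makes these relations close up into an equation that determines the limit.

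\subsection{The threshold functions}
For $0<\alpha,\beta<\infty$, let $\pi_k(\alpha,\beta)$ be the limit of $\prob(\varphi_{\mathcal L}\in\SAT)$ when $m\sim\alpha n$ and $\lvert\mathcal L\rvert\sim\beta n^{1-1/k}$, provided that it exists. It was shown in~\cite{BOS25} that $\pi_3(\cdot,\beta)$ must fail either to be continuous or to be analytic inside its support, and its values for $3.145\leq\alpha\leq4.4898$ were left open. We obtain them at every density other than~$\ac(3)$, where the function jumps.

\begin{corollary}
    For $k\geq3$ we have $\pi_k(\alpha,\beta)=e^{-\alpha(\beta/2)^k}$ if $\alpha<\ac(k)$, and $\pi_k(\alpha,\beta)=0$ if $\alpha>\ac(k)$.
\end{corollary}
\begin{proof}
    The first claim is Theorem~\ref{mainthm} with $\gamma=\beta\alpha^{1/k}$. For $\alpha>\ac(k)$, the formula~$\varphi$ is itself unsatisfiable w.h.p.\ by~\cite{carenini26b,openai26a}.
\end{proof}

\subsection{Structure}
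Section~\ref{secsketch} describes the idea informally. Section~\ref{secprelim} defines the random process that we use, and Section~\ref{secproof} contains the proof of Theorem~\ref{mainthm}.

\section{Sketch of proof}
\label{secsketch}
Start with a random formula on $N\approx n$ free variables. Adjoin fixed variables, one per unit of time, and let each possible clause involving the newest one arrive at rate $\lambda\approx m/(2^k\binom nk)$. Let $q(t)$ be the probability that the formula is satisfiable at time~$t$, and let $B_t$ count the free variables that are frozen, meaning that they have the same value in all solutions. A new clause destroys satisfiability exactly when all its variables are fixed or frozen to the wrong value. Hence
\begin{equation*}
    -q'(t)=\lambda\binom{\lfloor t\rfloor}{k-1}q(t)+\bigl(\text{a term due to the frozen variables}\bigr).
\end{equation*}
The first term alone would give $q(f)\approx e^{-\lambda\binom fk}\approx e^{-(\gamma/2)^k}$.

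To handle the second term, we choose~$N$ at random from a long interval, so that one free variable more or less hardly changes~$q$. This has two consequences. First, fixing a free variable costs about as much as adjoining a fixed one, so that $\mean[B_t/(2N)]\approx q(t)-q(t+1)$. For $k=2$ the second term is $\lambda\mean[B_t]\approx-\alpha q'(t)$, and moving it to the left produces the factor $1-\alpha$.

Second, $\lambda\binom{B_t}{k-1}$ is rarely of order one, since a new free variable would then often be forced in both directions. For $k\geq3$ this makes the second term negligible after integration, as it is otherwise much smaller than $B_t/N$, whose mean has a bounded integral by the first consequence.

\section{Preliminaries}
\label{secprelim}

\subsection{Frozen variables}
Let $F$ be a formula in which some variables are fixed, and call the other variables \emph{free}. Suppose that $F\in\SAT$. A free variable is \emph{frozen} if it has the same value in every solution, and a literal is \emph{dead} if it is false in every solution. Each fixed or frozen variable has exactly one dead literal, and the remaining variables have none. For a clause~$C$ on the variables of~$F$,
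\begin{equation}
\label{kill}
    F\land C\notin\SAT\iff\text{every literal of $C$ is dead}.
\end{equation}
By convention, an unsatisfiable formula has no frozen variables.

\subsection{Fixing variables in continuous time}
Take free variables $x_1,x_2,\dots$ and fixed variables $y_1=y_2=\dots=1$. Give the $k$-clauses~$C$ on these variables independent exponential clocks~$T_C$ of rate $\lambda>0$. For an integer $\nu\geq0$ and a real $t\geq0$, put $j=\lfloor t\rfloor$, and let $F(\nu,t)$ be the conjunction of the clauses~$C$ on $x_1,\dots,x_\nu,y_1,\dots,y_{j+1}$ with
\begin{equation*}
    T_C\leq
    \begin{cases}
        t-j,&\text{if $C$ involves $y_{j+1}$},\\
        1,&\text{otherwise}.
    \end{cases}
\end{equation*}
Define $Q(\nu,t)\coloneqq\prob(F(\nu,t)\in\SAT)$. Increasing $\nu$ or~$t$ only adds clauses, so $Q$ is non-increasing in both arguments.

\subsection{Random CNF formulas}
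The law of~$\varphi$ is invariant under permutations and sign changes of the variables. We may therefore write $P(n,m,f)$ for $\prob(\varphi_{\mathcal L}\in\SAT)$, and this quantity is non-increasing in $m$ and~$f$. If the number of clauses drawn is Poisson with mean $\lambda2^k\binom nk$, then each possible clause is present independently with probability $1-e^{-\lambda}$. Thus, for integers $0\leq f\leq n$,
\begin{equation}
\label{poisson}
    Q(n-f,f)=\mean[P(n,M,f)],\qquad M\sim\mathrm{Poisson}\Bigl(\lambda2^k\tbinom nk\Bigr).
\end{equation}

\section{The proof}
\label{secproof}

\subsection{A lemma}
We compute the effect of three operations: adding a clause, fixing a free variable, and adding a free variable.

\begin{lemma}
\label{threefacts}
    Let $\nu\geq1$, $t\geq0$, and $j=\lfloor t\rfloor$. Let $B$ be the number of frozen variables of $F=F(\nu,t)$, and put $Z=\lambda\binom B{k-1}$.
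    \begin{enumerate}[label=\textup{(\roman*)}]
        \item\label{clause} The function $Q(\nu,\cdot)$ is continuous and piecewise smooth, and for non-integer~$t$,
        \begin{equation*}
            -\partial_tQ(\nu,t)=\lambda\mean\biggl[\binom{j+B}{k-1}1_{\{F\in\SAT\}}\biggr].
        \end{equation*}
        \item\label{fix} $\mean[B]/(2\nu)=Q(\nu,t)-Q(\nu-1,t+1)$.
        \item\label{free} $\mean[(1-e^{-Z})^2]\leq Q(\nu,t)-Q(\nu+1,t)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    \ref{clause} On the closed interval $[j,j+1]$, the function $Q(\nu,\cdot)$ is a polynomial in $e^{-\lambda(t-j)}$. Given~$F$, each absent clause involving~$y_{j+1}$ arrives during $(t,t+\epsilon]$ with probability $\lambda\epsilon+O(\epsilon^2)$ as $\epsilon\downarrow0$, and two or more arrive with probability $O(\epsilon^2)$. Suppose that $F\in\SAT$. By~\eqref{kill}, a clause involving~$y_{j+1}$ destroys satisfiability exactly when it consists of~$-y_{j+1}$ and $k-1$ of the other $j+B$ dead literals. There are $\binom{j+B}{k-1}$ such clauses, and all are absent because $F\in\SAT$.

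    \ref{fix} By symmetry among the $2\nu$ free literals, $\mean[B]/(2\nu)$ is the probability that $F$ is satisfiable but becomes unsatisfiable when $x_\nu$ is fixed to~$1$. After fixing~$x_\nu$, rename $(x_\nu,y_1,\dots,y_{j+1})$ as $(y_1,\dots,y_{j+2})$. The resulting formula has the law of $F(\nu-1,t+1)$.

    \ref{free} Condition on~$F$. If $F\notin\SAT$, then $Z=0$. Otherwise there are $\binom B{k-1}$ disjunctions~$D$ of $k-1$ dead literals of frozen variables. With probability $1-e^{-Z}$, the formula $F(\nu+1,t)$ contains $x_{\nu+1}\lor D$ for some such~$D$. Independently, and with the same probability, it contains $-x_{\nu+1}\lor D'$ for some such~$D'$. If both events occur, then $F(\nu+1,t)\notin\SAT$.
\end{proof}

\subsection{Reductions}
We now adopt the hypotheses of Theorem~\ref{mainthm}. If $\gamma=\infty$, then for each finite~$\gamma'$ we eventually have $f\geq\lfloor\gamma'n/m^{1/k}\rfloor$, so this case follows from the finite case by monotonicity in~$f$, on letting $\gamma'\to\infty$. Assume therefore that $\gamma<\infty$. Then $f/n\to0$, since $m\to\infty$. Put
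\begin{equation*}
    \theta\coloneqq
    \begin{cases}
        \alpha,&\text{if $k=2$},\\
        0,&\text{if $k\geq3$},
    \end{cases}
    \qquad\text{and}\qquad
    \ell\coloneqq\exp\biggl(-\frac{(\gamma/2)^k}{1-\theta}\biggr),
\end{equation*}
noting that $\theta<1$ by~\eqref{input}. We must show that $P(n,m,f)\to\ell$.

It suffices to prove that $Q(n-f,f)\to\ell$ whenever $\lambda=\lambda(n)$ satisfies $\lambda2^k\binom nk\sim m$. Indeed, Poisson variables $M_\pm$ with means $m\pm m^{2/3}$ satisfy $M_-\leq m\leq M_+$ w.h.p.\ by Chebyshev's inequality, so
\begin{equation*}
    \mean[P(n,M_+,f)]-o(1)\leq P(n,m,f)\leq\mean[P(n,M_-,f)]+o(1),
\end{equation*}
and~\eqref{poisson} applies to both sides. Fix such a~$\lambda$. As $\lambda\sim k!\,m/(2n)^k$, we have
\begin{equation}
\label{scales}
    \lambda n^{k-1}=O(1),\qquad\lambda\binom fk=\frac{\lambda f^k}{k!}+O(\lambda f^{k-1})\longrightarrow(\gamma/2)^k.
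\end{equation}

Next we randomize the number of free variables. Let $w\coloneqq\lceil\sqrt{(f+1)n}\rceil$, so that $(f+1)/w\to0$ and $w/n\to0$. Let $N$ be independent of the clocks and uniform on $w$ consecutive integers, of which $n-f$ is either the smallest or the largest, and put
\begin{equation*}
    q(t)\coloneqq\mean[Q(N,t)].
\end{equation*}
By monotonicity, $Q(n-f,f)$ lies between the values of~$q(f)$ for these two choices. It thus remains to prove that $q(f)\to\ell$ for either choice.

All estimates below are for $n\to\infty$, and are uniform in the time parameters and in the values of the random variables. In particular, $N=(1+o(1))n$. Choose $r>\alpha$ such that the random formula of density~$r$ is satisfiable w.h.p. Given~$N$, the formula $F(N,0)$ arises from a Poisson number of draws with mean $(\alpha+o(1))N$, and this number is at most $\lfloor rN\rfloor$ w.h.p. Hence
\begin{equation}
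\label{start}
    q(0)\longrightarrow1.
\end{equation}

\subsection{The differential equation}
Let $B_t$ be the number of frozen variables of $F(N,t)$, and define
\begin{gather*}
    h(t)\coloneqq\lambda\binom{\lfloor t\rfloor}{k-1},\qquad X_t\coloneqq\frac{B_t}{2N},\\
    Y_t\coloneqq\lambda\binom{\lfloor t\rfloor+B_t}{k-1}-h(t),\qquad Z_t\coloneqq\lambda\binom{B_t}{k-1}.
\end{gather*}
We average the three parts of Lemma~\ref{threefacts} over~$N$. Since $Y_t=0$ when $F(N,t)\notin\SAT$, part~\ref{clause} becomes
\begin{equation}
\label{ode}
    -q'(t)=h(t)q(t)+\mean[Y_t]\qquad(t\notin\mathbb Z).
\end{equation}
For the other two parts, observe that the sum over the $w$ values of~$N$ telescopes, giving
\begin{equation}
\label{telescope}
    0\leq\mean[Q(N,t)-Q(N+1,t)]\leq\frac1w,
\end{equation}
and likewise with $N-1$ in place of~$N$. Part~\ref{fix} therefore gives $\mean[X_t]=q(t)-q(t+1)+O(1/w)$. As $f/w\to0$, it follows for $0\leq s\leq f$ that
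\begin{equation}
\label{first}
    \int_0^s\mean[X_t]\dt=\int_0^1q(t)\dt-\int_s^{s+1}q(t)\dt+o(1)\leq1+o(1).
\end{equation}
Finally, $Z_t\leq\lambda N^{k-1}=O(1)$ by~\eqref{scales}, so $Z_t=O(1-e^{-Z_t})$. Part~\ref{free} and~\eqref{telescope} then give
\begin{equation}
\label{second}
    \mean[Z_t^2]=O(1/w)\qquad(t\geq0).
\end{equation}
In the next two subsections we deduce from these estimates that
\begin{equation}
\label{feedback}
    \int_0^s\mean[Y_t]\dt=\theta\bigl(q(0)-q(s)\bigr)+o(1)\qquad(0\leq s\leq f).
\end{equation}

\subsection{Random 2-SAT}
Let $k=2$. Then $Y_t=Z_t=2\lambda NX_t$, and $2\lambda N=\alpha+o(1)$. By~\eqref{ode} and~\eqref{second},
\begin{equation*}
    \lvert q'(t)\rvert\leq\lambda f+\mean[Z_t^2]^{1/2}=o(1)
\end{equation*}
for non-integer $t<f+1$. The two integrals of~$q$ in~\eqref{first} are therefore $q(0)+o(1)$ and $q(s)+o(1)$. Hence
\begin{equation*}
    \int_0^s\mean[Y_t]\dt=(\alpha+o(1))\int_0^s\mean[X_t]\dt=\alpha\bigl(q(0)-q(s)\bigr)+o(1),
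\end{equation*}
which is~\eqref{feedback}.

\subsection{Random 3-SAT and longer clauses}
Let $k\geq3$ and $t\leq f$. Among $\lfloor t\rfloor$ fixed and $B_t$ frozen variables, $Y_t/\lambda$ counts the sets of size $k-1$ that contain a frozen variable. Such a set either consists of frozen variables only, or contains a variable of each kind. Using~\eqref{scales}, we get
\begin{equation*}
    0\leq Y_t\leq Z_t+\lambda fB_t(f+N)^{k-3}=Z_t+O(f/n)X_t.
\end{equation*}
By~\eqref{first}, the last term contributes $o(1)$ to $\int_0^f\mean[Y_t]\dt$. For the term~$Z_t$, note that $Z_t\leq\lambda N^{k-1}(B_t/N)^{k-1}=O(X_t^2)$, because $k-1\geq2$. Thus $Z_t=Z_t^{1/3}Z_t^{2/3}=O(X_t^{2/3}Z_t^{2/3})$, and H\"older's inequality with~\eqref{first} and~\eqref{second} yields
\begin{equation*}
    \int_0^f\mean[Z_t]\dt\leq O(1)\biggl(\int_0^f\mean[X_t]\dt\biggr)^{2/3}\biggl(\int_0^f\mean[Z_t^2]\dt\biggr)^{1/3}=O\bigl((f/w)^{1/3}\bigr)=o(1).
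\end{equation*}
This proves~\eqref{feedback}, as $\theta=0$.

\subsection{Solving the equation}
Integrate~\eqref{ode} over $[0,s]$ and insert~\eqref{feedback} and~\eqref{start}. After rearranging, we obtain
\begin{equation*}
    q(s)=1-\frac1{1-\theta}\int_0^sh(t)q(t)\dt+o(1)\qquad(0\leq s\leq f).
\end{equation*}
The function $g(s)\coloneqq\exp\bigl(-(1-\theta)^{-1}\int_0^sh(t)\dt\bigr)$ satisfies the same equation without the error term. Consequently, for some $\epsilon_n\to0$,
\begin{equation*}
    \lvert q(s)-g(s)\rvert\leq\epsilon_n+\frac1{1-\theta}\int_0^sh(t)\lvert q(t)-g(t)\rvert\dt\qquad(0\leq s\leq f),
\end{equation*}
and Gr\"onwall's inequality gives $\lvert q(f)-g(f)\rvert\leq\epsilon_n/g(f)$. By~\eqref{scales},
\begin{equation*}
    \int_0^fh(t)\dt=\lambda\sum_{j=0}^{f-1}\binom j{k-1}=\lambda\binom fk\longrightarrow(\gamma/2)^k,
\end{equation*}
so $g(f)\to\ell>0$. Therefore $q(f)\to\ell$, and Theorem~\ref{mainthm} is proved.\qed

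\phantomsection
\end{document}
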